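\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Top mass determination from lepton distribution\\
without linear soft-QCD corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the weight function method for the top quark mass to off-shell top quarks interacting with soft gluons.
We express the first-order soft correction to any smooth single-lepton observable through the colour force on the top quark and its polarization.
The force drops out if and only if the weight is boost invariant.
This holds for any production process and any ratio of the top width $\Gamma$ to $\Lambda_{\rm QCD}$.
For reflection-symmetric events the method then gives a short-distance mass, up to a perturbative term of order $\Gamma$ and corrections quadratic in the soft scales.
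We also construct weights for which the polarization drops out.
The derivation assumes the operator product expansion for the inclusive decay.
\end{abstract}

\section{Introduction}

The error on the top quark mass propagates into electroweak fits and into the analysis of vacuum stability~\cite{fits}.
These calculations need a mass defined at short distances, such as the $\overline{\rm MS}$ mass.

The combination of direct measurements by ATLAS and CMS gives $172.52\pm0.33$\,GeV~\cite{comb}.
This number is a parameter of Monte-Carlo (MC) generators.
The pole mass has a field-theoretical definition, but its renormalon ambiguity is estimated at $110$--$250$\,MeV~\cite{pole}.
Corrections linear in a soft QCD scale are thus comparable to the present errors.

Lepton observables were proposed as a way around the modelling of jets~\cite{KSSY3,FM}.
Among them, the weight function method of Kawabata, Shimizu, Sumino and Yokoya~\cite{KSSY1,KSSY3} is independent of the top velocity distribution.
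It was tested in a leading-order simulation~\cite{KSSY3,K}.
Its derivation requires on-shell top quarks with no longitudinal polarization.

Later work showed that the use of leptons does not remove linear corrections.
Ferrario Ravasio, Nason and Oleari~\cite{FNO} took the mean $W$ energy as a model of a lepton observable.
In the narrow width approximation it has a linear renormalon in every mass scheme.
A finite width screens the renormalon, but only for gluon momenta below $\Gamma\simeq1.3$\,GeV, so a sensitivity to low scales remains.
Makarov, Melnikov, Nason and Ozcelik found linear corrections to top quark distributions~\cite{MMNO1} and to generic lepton distributions~\cite{MMNO2}.

Several cancellations are known.
Non-factorizable corrections cancel at leading power in inclusive quantities~\cite{FKM}.
Linear corrections cancel in total cross sections written in a short-distance mass~\cite{FNO,MMNO1}, as recently also shown in a non-abelian model~\cite{FHMT}.
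They cancel in lepton observables defined in the top rest frame~\cite{FNO}, which require the top momentum.
The result closest to ours is that of Ref.~\cite{MMNO2}: in single-top production, the lepton momentum component out of the collision plane has no linear correction.
It was obtained for one dressed gluon and $\Gamma\ll\Lambda_{\rm QCD}$.
The finite-width case was left open there, and the dominant LHC channel $gg\to t\bar t$ lies outside the method of Refs.~\cite{MMNO1,MMNO2}.

In this paper we show that boost invariance itself removes the linear correction, at finite width and to all orders in a non-abelian soft field.
The observable needs only the lepton energy in the laboratory, and the production process is arbitrary.
The use of the quark equation of motion and of a local expansion comes from the theory of inclusive $B$ decays~\cite{OPE}.
Here the quark is unstable and is not in a stationary state.
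A first-order correction then does exist, and we determine when it vanishes.

\section{Weight function method}

Let $p$ be the lepton momentum in $t\to b\ell\nu$ and $E_\ell$ its energy in the laboratory.
We consider weights $W(p)$ that are smooth for $p\neq0$.
For $E_\ell\to0$, we require $W$ and its derivatives with respect to $\ln E_\ell$ and the angles to be $O(E_\ell^{-b})$ with $b<3$.
This ensures convergence, since the spectrum vanishes like $E_\ell^2$.
For an on-shell top quark with four-velocity $u$ and spin vector $s$, the mean weight has the form
\begin{equation}
 \langle W\rangle_{u,s}=r(u)+a(u)\cdot s\,,\qquad a\cdot u=0\,.
 \label{eq:resp}
\end{equation}
We call $r$ the response, and call $W$ boost invariant if $r$ is constant.
The constant can be subtracted from $W$.

The weights of Refs.~\cite{KSSY1,KSSY3,K} are
\begin{equation}
 W(E_\ell,m')=\int dE\;\frac{\cD_0(E;m')}{E E_\ell}\;\varphi\!\left(\ln\frac{E_\ell}{E}\right).
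 \label{eq:W}
\end{equation}
Here $\cD_0$ is the normalized rest-frame spectrum for a trial mass $m'$, and $\varphi$ is odd, for example $\varphi(\rho)=n\tanh(n\rho)/\cosh(n\rho)$.
When $m'$ equals the true mass $m$, a top quark with $u^0=\cosh y$ has the response
\begin{equation}
 r=\int dE\,dE'\,\frac{\cD_0(E)\cD_0(E')}{2EE'\sinh y}
 \int_{-y}^{y}d\rho\;\varphi\!\left(\rho+\ln\frac{E}{E'}\right)=0\,,
\end{equation}
because the inner integral is odd under $E\leftrightarrow E'$.
One measures the mean weight $I(m')$ and defines $m^{\rm rec}$ by $I(m^{\rm rec})=0$.
We assume that the slope $\kappa=m\,\partial I/\partial m'$ is non-zero there, as found in the simulation of Ref.~\cite{KSSY3}.

Let $\Lambda\ll m$ be the largest soft scale, including $\Gamma$.
The soft field strength counts as $gG\sim\Lambda^2$, and each of its derivatives as a further factor $\Lambda$.
We call a weight, or an event sample, reflection symmetric if it is invariant under reflection in a fixed plane containing the beams.
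Every function of $E_\ell$ is such a weight.
Under the assumptions of Sec.~\ref{sec:setup} we obtain the following results.
\begin{enumerate}
\item Suppose that $r\equiv0$ at $m'=m$.
Suppose also that either $a\equiv0$, or the weight and the events are reflection symmetric.
Then
\begin{equation}
 m^{\rm rec}=m-\frac{c}{\kappa}\,\Gamma+O\!\left(\frac{\Lambda^2}{m}\right).
 \label{eq:main}
\end{equation}
Here $m$ is a short-distance mass.
The coefficient $c$ is computed with hard momenta only, and depends neither on the soft field nor on $\Gamma$.

\item If a reflection-symmetric weight is not boost invariant, there are reflection-symmetric events in which the soft field shifts $I$ at order $gG/(m\Gamma)$.
This is first order when $\Lambda\sim\Gamma$.

\item There are weights $W(E_\ell)$ with $r\equiv0$ and $a\equiv0$.
They exist at tree level for a narrow $W$ boson and $m_b=0$, and at any fixed order of QCD for sufficiently small $\alpha_s$, $\Gamma_W$ and $m_b$.
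For them Eq.~(\ref{eq:main}) holds for any top polarization.
\end{enumerate}

\section{Off-shell analysis}

\subsection{Setup}
\label{sec:setup}

We separate hard and soft momenta as in the effective theory of unstable particles~\cite{BCSZ}.
Let $A_\mu$ be the soft gluon field, and define
\begin{equation}
 \Pi_\mu=i\partial_\mu+gA_\mu\,,\qquad
 [\Pi_\mu,\Pi_\nu]=igG_{\mu\nu}\,,\qquad
 K=\slashed{\Pi}-m\,.
\end{equation}
Our assumptions are the following.
\begin{enumerate}
\item[(i)] Near its pole, the top field is generated by a production source $J$:
\begin{equation}
 \psi=(K+i\Gamma/2)^{-1}J\,.
 \label{eq:eom}
\end{equation}
\item[(ii)] Production is a hard process.
The source is smooth and is localized within a distance of order $1/m$ around a point $x_0$.
In the gauge $(x-x_0)\cdot A=0$ it is given by the hard amplitude.
We take $u^0=O(1)$.
\item[(iii)] The weight depends only on the lepton, and all hadronic final states are summed over.
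The decay then has an operator product expansion (OPE), as for smeared spectra in $B$ decay~\cite{OPE}.
\end{enumerate}
We derive the OPE below at tree level.
Its validity with hard gluon corrections, and the hard--soft separation itself, are standard in heavy quark theory.
We do not prove them.

The field $A$ and the source $J$ may fluctuate from event to event with any joint distribution.
The field can describe radiation from other partons, their Coulomb fields, beam remnants or confining strings.
No model of these effects is needed.
We use only the field equation and the commutator of $\Pi$, which also hold for a quantized soft field.

We write $\ip{\phi}{\psi}=\int d^4x\,\bar\phi\psi$, averaged over events.
The operators $\Pi_\mu$, $\gamma^\mu$ and $\gamma^\mu\gamma_5$ are self-adjoint for this pairing.
For a Dirac matrix function $F(P)$, let $F(\Pi)$ denote the totally symmetric ordering.
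It is self-adjoint if $F(P)$ is.
The commutator of $\Pi$ gives
\begin{equation}
\begin{split}
 F(\Pi)\,\Pi_\nu&=(FP_\nu)(\Pi)+\tfrac{i}{2}gG_{\mu\nu}\,(\partial^\mu F)(\Pi)+\dots,\\
 \Pi_\nu\,F(\Pi)&=(FP_\nu)(\Pi)-\tfrac{i}{2}gG_{\mu\nu}\,(\partial^\mu F)(\Pi)+\dots,
\end{split}
 \label{eq:order}
\end{equation}
where $\partial^\mu=\partial/\partial P_\mu$.
Dots stand for local terms with more fields or more derivatives of $G$.
If $F$ is smooth on the scale $m$, they are suppressed by further powers of $\Lambda/m$.

\subsection{Decay operator}

Let $N$ be the number of top quarks produced.
We write the weighted number of leptons, divided by the branching ratio, as
\begin{equation}
 N I=\Gamma\,\ip{\psi}{\widehat{\cM}\psi}\,,\qquad
 \widehat{\cM}=\cM(\Pi)+gG_{\mu\nu}\cM^{\mu\nu}(\Pi)+\dots.
 \label{eq:ope}
\end{equation}
Normalizing to the number of leptons instead does not move the zero of $I$.

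At tree level, the sum over hadronic states gives the cut $b$ propagator $S_+$ in the field.
We set $m_b=0$ for brevity.
The lepton and the neutrino, of momentum $k$, are colourless.
They only shift $\Pi$ by $q=p+k$, so that
\begin{equation}
 \widehat{\cM}\propto\int\frac{d^3p}{E_\ell}\frac{d^3k}{k^0}\,W(p)\,|D_W(q^2)|^2\,
 L_{\mu\nu}\,\gamma^\mu P_L\,S_+(\Pi-q)\,\gamma^\nu P_L\,.
\end{equation}
Here $D_W$ is the $W$ propagator and $L_{\mu\nu}$ is the lepton tensor.
From $\slashed{\Pi}^{-1}=\frac12\{\slashed{\Pi},(\Pi^2+\frac g2\sigma\!\cdot\!G)^{-1}\}$ and Eq.~(\ref{eq:order}),
\begin{equation}
 S_+(l)\propto\slashed{l}\,\delta_+(l^2)
 +\frac g8\,\{\gamma^\alpha,\sigma\!\cdot\!G\}\,\frac{\partial}{\partial l^\alpha}\delta_+(l^2)+\dots.
\end{equation}
The Fierz identity gives $L_{\mu\nu}\gamma^\mu P_L\gamma^\beta\gamma^\nu P_L\propto k^\beta\slashed{p}P_L$, and $\{\gamma^\alpha,\sigma^{\mu\nu}\}\propto\epsilon^{\alpha\mu\nu\beta}\gamma_\beta\gamma_5$.
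With $l=P-q$ we obtain
\begin{gather}
 \cM=\slashed{V}(1-\gamma_5)\,,\qquad
 \cM^{\mu\nu}\propto\epsilon^{\mu\nu\alpha\beta}\,\partial_\alpha T_{\beta\lambda}\,\gamma^\lambda(1-\gamma_5)\,,\\
 \big(V_\lambda,\;T_{\beta\lambda}\big)\propto
 \int\frac{d^3p}{E_\ell}\frac{d^3k}{k^0}\,W(p)\,|D_W(q^2)|^2\,\delta_+(l^2)\;p_\lambda\,\big(k\cdot l,\;k_\beta\big)\,.
\end{gather}
The normalization is such that $V=u$ on shell for $W=1$.

These functions are smooth on the scale $m$ for $P^2>m^2/2$, even for a narrow $W$ boson.
To see this, parametrize the phase space by $q^2$ and the decay angles in the rest frames of $P$ and $q$.
Near $q^2=m_W^2$, differentiate with respect to $P$ at fixed $q^2$, so that no derivative acts on $D_W$.
Near the endpoint $q^2=P^2$, differentiate at fixed $q^2/P^2$.
There $D_W$ is smooth, since $m_W^2<m^2/2$.
In both regions the derivatives act on $W$ only through $\ln E_\ell$ and the angles.

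Hard gluons change the coefficient functions in Eq.~(\ref{eq:ope}), but not its form.
Gauge invariance excludes terms with $A$ outside $\Pi$ and $G$.
Reparametrization invariance~\cite{LM} makes the coefficients functions of the total momentum $\Pi$.
From now on we use only that $\cM$ is smooth and self-adjoint.

We multiply the coefficients by a smooth cutoff $\chi(P^2)\theta(P^0)$, with $\chi=1$ near $m^2$ and $\chi=0$ for $|P^2-m^2|>m^2/2$.
The discarded part has no resonant top propagator, and we return to it below.

\subsection{Separation of the off-shell part}

Define $M=\sqrt{P^2}$, $u=P/M$ and the projectors $h_\pm=(1\pm\slashed{u})/2$.
On shell, $\cM$ reproduces Eq.~(\ref{eq:resp}):
\begin{equation}
 h_+\cM h_+=h_+\,(r+\slashed{a}\gamma_5)\,h_+\qquad\text{at }M=m\,.
\end{equation}
Set $\hat r=\chi\,r(u)$, $\hat a=\chi\,a(u)$ and $X=\cM-\hat r-\slashed{\hat a}\gamma_5$.
Then $h_+Xh_+$ vanishes at $M=m$, so
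\begin{equation}
 Q=\frac{h_+Xh_+}{M-m}-\frac{h_+Xh_-+h_-Xh_+}{m}-\frac{h_-Xh_-}{M+m}
 \label{eq:Q}
\end{equation}
is smooth, self-adjoint and of order $1/m$.
Since $\slashed{P}-m=(M-m)h_+-(M+m)h_-$, each block of Eq.~(\ref{eq:Q}) satisfies $X=\frac12\{Q,\slashed{P}-m\}$.
We now replace $P$ by $\Pi$ and use Eq.~(\ref{eq:order}):
\begin{gather}
 \widehat{\cM}=\hat r+\slashed{\hat a}\gamma_5+\tfrac12\{Q,K\}+\mathcal O\,,
 \label{eq:dec}\\
 \mathcal O=gG_{\mu\nu}\Big(\cM^{\mu\nu}-\tfrac i4\,[\partial^\mu Q,\gamma^\nu]\Big)+\dots.
\end{gather}
All functions here have the argument $\Pi$.
The operator $\mathcal O$ is of order $\Lambda^2/m^2$.

For any self-adjoint $B$, Eq.~(\ref{eq:eom}) gives
\[
 \ip{\psi}{BK\psi}=\ip{\psi}{BJ}-\tfrac i2\,\Gamma\,\ip{\psi}{B\psi}\,.
\]
The complex conjugate of the left-hand side is $\ip{\psi}{KB\psi}$, and $\ip{\psi}{B\psi}$ is real.
The real and imaginary parts are therefore
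\begin{align}
 \tfrac12\ip{\psi}{\{B,K\}\psi}&={\rm Re}\,\ip{\psi}{BJ}\,,
 \label{eq:re}\\
 \Gamma\,\ip{\psi}{B\psi}&=2\,{\rm Im}\,\ip{\psi}{BJ}+i\,\ip{\psi}{[B,K]\psi}\,.
 \label{eq:im}
\end{align}
Both identities are exact in $A$ and $\Gamma$.
We apply Eq.~(\ref{eq:re}) with $B=Q$ and Eq.~(\ref{eq:im}) with $B=\hat r$.
Equations~(\ref{eq:ope}) and (\ref{eq:dec}) then give our basic formula,
\begin{equation}
\begin{split}
 NI={}&2\,{\rm Im}\,\ip{\psi}{\hat rJ}
 +i\,\ip{\psi}{[\hat r,\slashed{\Pi}]\psi}
 +\Gamma\,\ip{\psi}{\slashed{\hat a}\gamma_5\psi}\\
 &+\Gamma\,{\rm Re}\,\ip{\psi}{QJ}
 +\Gamma\,\ip{\psi}{\mathcal O\psi}\,.
\end{split}
 \label{eq:master}
\end{equation}

\subsection{Size of the five terms}

\paragraph{Terms with one propagator.}
The first and fourth terms have the form $\ip{J}{(K-i\Gamma/2)^{-1}BJ}$.
In the gauge of assumption (ii), $A_\mu=\frac12(x-x_0)^\nu G_{\nu\mu}(x_0)+\dots$.
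Each insertion of $A$ brings a factor of $G$, or of its derivatives, and derivatives with respect to $P$.
Every term of the expansion is thus an integral
\begin{equation}
 \int d^4P\;\frac{f(P)}{[P^2-(m+i\Gamma/2)^2]^n}\,,
\end{equation}
with $f$ smooth on the scale $m$.
All poles lie on the same side of the real $P^2$ axis.
After $n-1$ integrations by parts, the integral is seen to have an expansion in $\Gamma/m$ with finite coefficients.
No inverse power or logarithm of $\Gamma$ appears, and the field first enters at relative order $gG/m^2$.

The first term is therefore $N$ times the average of $r$ over the velocities at production, up to $O(\Gamma/m)$ and $O(gG/m^2)$.
The fourth term is
\begin{equation}
 \Gamma\,{\rm Re}\int\frac{d^4P}{(2\pi)^4}\,
 \frac{\bar J(P)\,(\slashed{P}+m)\,Q(P)\,J(P)}{P^2-m^2-i0}
 \label{eq:hard}
\end{equation}
up to relative corrections $O(\Gamma/m)$ and $O(gG/m^2)$.
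It is of order $N\Gamma/m$ and contains only hard quantities.

The part removed by $\chi$, the non-resonant amplitudes, and the off-shell part of the weak self-energy are likewise suppressed by $\Gamma/m$.
At this order they contribute only hard terms.
We denote the sum of these contributions and Eq.~(\ref{eq:hard}) by $Nc\,\Gamma/m$.
Any soft correction to the source changes this sum only at second order.

\paragraph{Field at the decay point.}
The integral $\Gamma\ip{\psi}{\psi}$ counts the decays.
The fifth term of Eq.~(\ref{eq:master}) is hence $N$ times an average of $\mathcal O$ over the decay points.
It is $O(N\Lambda^2/m^2)$, however long the top quark lives.

\paragraph{Colour force.}
By Eq.~(\ref{eq:order}), the second term is
\begin{equation}
 i\,\ip{\psi}{[\hat r,\slashed{\Pi}]\psi}
 =-\ip{\psi}{gG_{\mu\nu}\gamma^\nu\,(\partial^\mu\hat r)\,\psi}+\dots.
 \label{eq:force}
\end{equation}
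At leading order $\gamma^\nu$ can be replaced by $u^\nu$, and $f_\mu=-gG_{\mu\nu}u^\nu$ is the colour Lorentz force.
This term has no prefactor $\Gamma$.
It equals $N$ times the average of $f_\mu\partial^\mu\hat r/\Gamma$, and is of relative order $gG/(m\Gamma)$.
It describes the momentum that the top quark gains between production and decay.
The linear corrections of Refs.~\cite{MMNO1,MMNO2} also involve shifts of the top momentum.

\paragraph{Spin.}
The third term is $N$ times the average of $a\cdot s$ at the decay point.
The only invariants linear in $s$ that can be built from $p$, $u$ and $s$ are $p\cdot s$ times functions of $p\cdot u$.
For a weight invariant under a reflection $R$, it follows that $a(Ru)=R\,a(u)$.
Equation~(\ref{eq:eom}) is covariant under $R$, while $\bar\psi\gamma^\mu\gamma_5\psi$ is an axial vector.
The third term thus has opposite signs in an event and in its mirror image.
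It vanishes exactly for a reflection-symmetric sample.

\subsection{Reconstructed mass}

If $r\equiv0$, the first two terms of Eq.~(\ref{eq:master}) vanish identically, to all orders in the field.
The third vanishes under either condition of result~1.
We are left with
\begin{equation}
 I(m')=\kappa\,\frac{m'-m}{m}+c\,\frac{\Gamma}{m}+O\!\left(\frac{\Lambda^2}{m^2}\right)
\end{equation}
for $m'-m=O(\Lambda)$, and Eq.~(\ref{eq:main}) follows.
In this case the weight has cancelled one of the two resonant propagators.
The region in which the top quark lives long enough to feel the force no longer contributes at first order.

It remains to identify $m$.
The mass in Eq.~(\ref{eq:eom}) is the one left after gluons harder than a separation scale of order $\Lambda$ have been integrated out.
It is a short-distance mass, related to the $\overline{\rm MS}$ mass by a series with no linear renormalon.
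Similarly, $r$ is the hard part of the response of an isolated top quark.

We now use two published facts.
A smeared lepton spectrum of an isolated heavy quark has no $1/m$ correction~\cite{OPE}.
Its perturbative series has no linear renormalon once the pole mass is re-expanded in a short-distance mass~\cite{ren}.
Hence $r$ agrees with this re-expanded series up to $O(\Lambda^2/m^2)$.
The weight (\ref{eq:W}) is itself a smeared spectrum.
Building it from the re-expanded $\cD_0$ gives $r=O(\Lambda^2/m^2)$, which suffices for Eq.~(\ref{eq:main}).
This completes the derivation of result~1.

For result~2, choose a velocity $u_0$ at which the gradient of $r$ is non-zero, and a source concentrated near $u_0$.
Switch on a weak constant abelian field whose force points along the gradient.
Include the mirror image of each event, so that the spin term vanishes.
Equation~(\ref{eq:force}) then shifts $I$ by a non-zero amount of order $gG/(m\Gamma)$.
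At fixed source, the other terms change only at order $gG/m^2$ and cannot cancel it.
This does not conflict with Ref.~\cite{MMNO2}, which treats one particular field and uses the orientation of the collision plane.

\section{Polarization-independent weight functions}

Strong interactions of unpolarized protons are reflection symmetric, at hard and soft scales alike.
Weak interactions break the symmetry in two ways.
They give a small longitudinal polarization in $t\bar t$ production~\cite{BFS}, and a large one in single-top production.
In addition, the decay of the other top quark produces a colour field that is correlated with the spin of the measured one.
Polarization from such rescattering is known in $e^+e^-$ collisions~\cite{resc}.
This last effect is first order in the soft scales.
By Eq.~(\ref{eq:master}), when $r\equiv0$ both effects enter at this order only through the spin term.
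We now remove that term by the choice of weight.

In the top rest frame the lepton distribution is
$[\cD_0(E)+\cD_1(E)\,\vec s\cdot\hat p\,]/4\pi$, with $\cD_1=\cD_0$ at tree level~\cite{CJK}.
Both functions are $O(E^2)$ at small $E$.
The moments
\begin{equation}
 M_i(\nu)=\int dE\,\cD_i(E)\,E^{\nu-1}
\end{equation}
are therefore holomorphic for ${\rm Re}\,\nu>-2$.
Let $s_L$ be the polarization along the boost, and write $E_\ell=E(\cosh y+\sinh y\cos\theta)$.
Integration over the angles gives
\begin{equation}
 \big\langle E_\ell^{\nu-1}\big\rangle_{u,s}
 =M_0(\nu)\,A_\nu(y)+s_L\,\frac{M_1(\nu)}{1+\nu}\,A_\nu'(y)\,,\qquad
 A_\nu(y)=\frac{\sinh\nu y}{\nu\sinh y}\,.
\end{equation}
The function $A_\nu$ is even in $\nu$.
The weight
\begin{equation}
 W=\alpha\,E_\ell^{\nu-1}+\beta\,E_\ell^{-\nu-1}\,,\qquad|{\rm Re}\,\nu|<2\,,
 \label{eq:blind}
\end{equation}
thus has $r\equiv0$ and $a\equiv0$ if
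\begin{equation}
 \alpha M_0(\nu)+\beta M_0(-\nu)=0\,,\qquad
 \alpha\,\frac{M_1(\nu)}{1+\nu}+\beta\,\frac{M_1(-\nu)}{1-\nu}=0\,.
\end{equation}
For non-real $\nu$, a non-zero solution exists at every zero of
\begin{equation}
 \Delta(\nu)=(1+\nu)M_0(\nu)M_1(-\nu)-(1-\nu)M_0(-\nu)M_1(\nu)\,.
\end{equation}
The real and imaginary parts of Eq.~(\ref{eq:blind}) are then real weights with the same properties.

At tree level, $\Delta=2\nu M_0(\nu)M_0(-\nu)$.
For $m_b=0$ and a narrow $W$ boson, $\cD_0\propto x(1-x)$ on $w<x<1$, where $x=2E/m$ and $w=m_W^2/m^2$.
With $z=\nu+1$,
\begin{equation}
 M_0\propto\int_w^1dx\,x^{\nu}(1-x)=\frac{1-w^z\,[1+(1-w)z]}{z(z+1)}\,.
 \label{eq:M0}
\end{equation}
This vanishes at any fixed point of
\[
 F(z)=\frac{2\pi i+\ln[1+(1-w)z]}{L}\,,\qquad L=\ln\frac1w\,.
\]
For $m=172.5$\,GeV and $m_W=80.4$\,GeV we have $w\simeq0.217$ and $L\simeq1.527$.
Take $z_c=0.94+4.86\,i$, for which $|F(z_c)-z_c|<0.01$.
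On the disc $|z-z_c|\le1/2$ we have $|F'|\le1/(L\,{\rm Im}\,z)<0.16$.
Hence $F$ is a contraction of the disc into itself, and $\Delta$ has a zero at
\begin{equation}
 \nu_0\simeq-0.06+4.86\,i\,.
\end{equation}
At any fixed order of QCD, $\Delta$ converges to the above expression uniformly near $\nu_0$ as $\alpha_s$, $\Gamma_W$ and $m_b$ tend to zero.
By Hurwitz's theorem it retains a zero near $\nu_0$ when these parameters are small enough.
This proves result~3.
We have not located the zero for their physical values.

These weights depend on the mass, since the derivative of the integral (\ref{eq:M0}) with respect to $w$ is $-w^\nu(1-w)\neq0$.
Their slope $\kappa$, however, involves the average of the oscillating function $A_{\nu_0}(y)$.
We expect their statistical errors to be much larger than those of Eq.~(\ref{eq:W}).

\section{Estimates of corrections}

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
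\hline
Source & $r$ not constant & $r\equiv0$\\ \hline
Top velocity distribution & model dependent & absent\\
Colour force before the decay & $gG/\Gamma\sim150$\,MeV & absent\\
Field at the decay point & $gG/m\sim1$\,MeV & $gG/m\sim1$\,MeV\\
Top width, hard term & $O(\Gamma)$, perturbative & $O(\Gamma)$, perturbative\\
Top width, second order & $\Gamma^2/m\sim10$\,MeV & $\Gamma^2/m\sim10$\,MeV\\ \hline
\end{tabular}
\caption{Contributions to the extracted mass when the spin term vanishes.
The numbers are dimensional estimates with unit coefficients, for $\Gamma=1.3$\,GeV and a field of the size of the string tension, $gG=0.2$\,GeV$^2$.}
\label{tab:est}
\end{table}

Table~\ref{tab:est} compares boost-invariant weights with other lepton observables.
Whatever the strength of the soft field, the leading shift that it causes is reduced by a factor of order $\Gamma/m\simeq1/130$.
The ambiguity of the pole mass does not enter.

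Three limitations remain.
First, the coefficient $c$ depends on the production process, and we have not computed it.
It can be obtained in fixed-order perturbation theory from Eq.~(\ref{eq:hard}) and the other hard terms.
The width shift of about $0.3$\,GeV in the leading-order simulation of Ref.~\cite{KSSY3} is a contribution of this kind.

Second, if $\cD_0$ is known only through order $\alpha_s^n$, then $r=O(\alpha_s^{n+1})$.
The first two terms of Eq.~(\ref{eq:master}) return with this suppression.

Third, we have not treated selection cuts.
Cuts on jets violate assumption (iii).
A smooth lepton acceptance $\epsilon(p)$ replaces $W$ by $\epsilon W$, whose response is minus that of the lost part $(1-\epsilon)W$.
Equation~(\ref{eq:master}) still applies, and the force term comes only from that lost part.
Refs.~\cite{KSSY3,K} restore it with MC events, which causes their scale uncertainty of about $1.5$\,GeV.
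Our analysis does not reduce that uncertainty.
It shows that, for unpolarized top quarks, the colour force affects the mass at first order only through the same compensation.

\end{document}
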